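# A short proof that deformed operator means inherit the Ando–Hiai inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiai, Seo and Wada proved that the Ando–Hiai inequality and its complementary version pass from an $n$-variable operator mean $M$ to its deformation $M_\sigma$ by a power monotone increasing Kubo–Ando mean $\sigma$. We give a one-page proof from the definitions. Both assertions, for every exponent, follow from one inequality and an elementary comparison lemma. The proof uses no operator convexity, no induction on the exponent and no Thompson metric. It needs the hypotheses only at the exponent in question.

## 1. The theorem

Let $\mathbb P$ be the set of positive invertible operators on a Hilbert space of any dimension. Write $\lambda(X)$ for the minimum of the spectrum of $X\in\mathbb P$. Operations and inequalities on tuples $\mathbf A=(A_1,\dots,A_n)\in\mathbb P^n$ are taken entrywise.

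As in [HSW1], a *mean* is a map $M:\mathbb P^n\to\mathbb P$ with the following properties:

- it is monotone;
- $M(S^*\mathbf AS)=S^*M(\mathbf A)S$ for invertible $S$, so in particular $M(t\mathbf A)=tM(\mathbf A)$ for $t>0$;
- $M(I,\dots,I)=I$;
- it preserves strong limits of monotone sequences in $\mathbb P^n$.

A *Kubo–Ando mean* $\sigma$ is monotone in both variables and preserves strong limits of decreasing sequences. By [KA] it has the form

$$
X\sigma A=X^{1/2}f(X^{-1/2}AX^{-1/2})X^{1/2},\qquad X,A\in\mathbb P, \tag{1}
$$

where $f:(0,\infty)\to(0,\infty)$ is operator monotone and $f(1)=1$. As in [HSW1], we always exclude the left trivial mean, for which $f\equiv1$. Operator monotone functions are analytic [B, Chapter V], so $f$ is continuous and strictly increasing. The mean $\sigma$ is *power monotone increasing* (p.m.i.) if $f(x^r)\ge f(x)^r$ for all $x>0$ and $r\ge1$.

The *deformed mean* $M_\sigma(\mathbf A)$ is the unique solution $X\in\mathbb P$ of

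$$
X=M(X\sigma\mathbf A). \tag{2}
$$

Existence and uniqueness are proved in Section 3.

For $r\ge1$ and $0<s\le1$, the Ando–Hiai inequality and its complementary version are

$$
M(\mathbf A^r)\ge\lambda(M(\mathbf A))^{r-1}M(\mathbf A)\quad\text{for all }\mathbf A\in\mathbb P^n, \tag{$\mathrm{AH}_r$}
$$

$$
M(\mathbf A^s)\le\lambda(M(\mathbf A))^{s-1}M(\mathbf A)\quad\text{for all }\mathbf A\in\mathbb P^n. \tag{$\mathrm{CAH}_s$}
$$

The main theorem of Hiai, Seo and Wada is the following.

**Theorem A** ([HSW1, Theorem 3.1]). *Let $M$ be a mean and let $\sigma$ be p.m.i. If $M$ satisfies $(\mathrm{AH}_r)$ for all $r\ge1$, then so does $M_\sigma$. If $M$ satisfies $(\mathrm{CAH}_s)$ for all $s\in(0,1]$, then so does $M_\sigma$.*

We prove it in a sharper form.

**Theorem 1.** *Fix $s\in(0,1]$ and put $r=1/s$. Let $M$ be a mean, and suppose that $f(x^s)\le f(x)^s$ for all $x>0$.*

*(a) If $M(\mathbf B^s)\ge I$ implies $M(\mathbf B)\ge I$ for all $\mathbf B\in\mathbb P^n$, then $M_\sigma$ satisfies $(\mathrm{AH}_r)$.*

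*(b) If $M(\mathbf B)=I$ implies $M(\mathbf B^s)\le I$ for all $\mathbf B\in\mathbb P^n$, then $M_\sigma$ satisfies $(\mathrm{CAH}_s)$.*

Theorem 1 contains Theorem A. The condition on $f$ is the p.m.i. inequality with exponent $r$, evaluated at $x^s$. The hypothesis of (a) follows from $(\mathrm{AH}_r)$ with $\mathbf A=\mathbf B^s$. The hypothesis of (b) is a special case of $(\mathrm{CAH}_s)$.

## 2. Earlier proofs and what is new

Ando and Hiai [AH] proved their inequality for the weighted geometric mean. Wada [W] showed that p.m.i. characterizes the Kubo–Ando means satisfying it. Yamazaki treated the Karcher mean [Y1] and generalized Karcher means [Y2].

The simplest proof of Theorem A that I know is the original one. Hiai and Lim [HL] extend the theory to means of probability measures, using the same comparison principle with essentially the same proof. The later paper [KMS] quotes the theorem, and [HSW2, Corollary 3.3] reuses its induction. The table shows what changes here.

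| Step | Proof in [HSW1] | Proof here |
|---|---|---|
| Uniqueness and comparison for (2) | Two Thompson-metric lemmas give uniqueness. Sub- and supersolutions are then iterated to strong limits, which are identified by upward and downward continuity. | One least-constant argument, with no metric or iteration |
| $1\le r\le2$ | Operator convexity of $x^r$ and the Hansen–Pedersen inequality | Formula (4) |
| $r>2$ | Dyadic induction, tracking the factors $\lambda$ | No separate case |
| $0<s\le1$ | A second computation using Hansen's inequality, with details omitted | The same formula (4) |

The original proof raises the operators in the known fixed-point equation to the power $r$. That step needs operator convexity, so it stops at $r=2$. We instead take $r$-th roots of the operators in the inequality to be proved. Roots are operator monotone for every $r\ge1$, and the resulting estimate is also the one needed for the complementary inequality. This joint argument and the single-exponent statement are the contributions of this note.

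Two ingredients have earlier sources. The least-constant argument is Krasnosel'skii's classical device for monotone concave maps on cones [K]. Inequality (3) below, which we reprove, is the power case of Hansen's inequality [H]. It was used with exponent $1/r$ in [Y2] and [HSW1, Theorem 4.1] to compare two different means. For two-variable Kubo–Ando means, that comparison is applied to all $r\ge1$ in [HSW1, Section 4] and [HSW2, Proposition 3.4].

## 3. The proof

**Lemma 2 (comparison).** *If $P,Q\in\mathbb P$ satisfy $P\le M(P\sigma\mathbf A)$ and $M(Q\sigma\mathbf A)\le Q$, then $P\le Q$.*

*Proof.* Let $c$ be the least number with $P\le cQ$, and suppose that $c>1$. The continuous function $f(x/c)/f(x)$ has a maximum $\theta<1$ on the compact union of the spectra of the operators $Q^{-1/2}A_jQ^{-1/2}$. By monotonicity of $\sigma$ and (1),

$$
P\sigma\mathbf A\le(cQ)\sigma\mathbf A\le\theta c\,(Q\sigma\mathbf A).
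$$

Hence $P\le M(P\sigma\mathbf A)\le\theta c\,M(Q\sigma\mathbf A)\le\theta c\,Q$, contradicting the choice of $c$. ∎

**The deformed mean is well defined.** Lemma 2 shows that (2) has at most one solution. Existence follows by the usual iteration, as in [HSW1]. Choose $a,b>0$ with $aI\le A_j\le bI$ for all $j$. The monotone map $X\mapsto M(X\sigma\mathbf A)$ preserves the order interval $[aI,bI]$, so its iterates from $bI$ decrease strongly to some $X\ge aI$. This $X$ solves (2) by downward continuity of $\sigma$ and $M$. Uniqueness and (1) give $M_\sigma(t\mathbf A)=tM_\sigma(\mathbf A)$ for $t>0$.

**Proof of Theorem 1.** Let $X\ge I$ and $\mathbf A\in\mathbb P^n$, and put

$$
\mathbf C=X^{-1/2}\mathbf AX^{-1/2},\qquad \mathbf B=f(\mathbf C).
$$

We first note that

$$
X^{-1/2}\mathbf A^sX^{-1/2}\le\mathbf C^s. \tag{3}
$$

For $s=1$ this is an equality. For $s<1$, use the scalar formula $x^s=\int_0^\infty(1+t/x)^{-1}d\mu(t)$, where $d\mu(t)=\pi^{-1}\sin(\pi s)\,t^{s-1}dt$. Since inversion reverses order,

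$$
A_j^s=\int_0^\infty(I+tA_j^{-1})^{-1}d\mu(t)
\le\int_0^\infty(X^{-1}+tA_j^{-1})^{-1}d\mu(t)
=X^{1/2}C_j^sX^{1/2},
$$

which is (3).

Applying $f$ to (3) gives $f(X^{-1/2}\mathbf A^sX^{-1/2})\le f(\mathbf C^s)\le\mathbf B^s$. By (1) and the monotonicity and congruence invariance of $M$,

$$
\boxed{\;M(X\sigma\mathbf A)=X^{1/2}M(\mathbf B)X^{1/2},\qquad
M(X\sigma\mathbf A^s)\le X^{1/2}M(\mathbf B^s)X^{1/2}.\;} \tag{4}
$$

The two parts of the theorem correspond to two choices of $X$.

(a) Take $X=M_\sigma(\mathbf A^s)$. Every tuple has the form $\mathbf A^s$, so we must show that $M_\sigma(\mathbf A)\ge\lambda(X)^{r-1}X$. Both sides are homogeneous of degree $1$ in $\mathbf A$, so we may assume $\lambda(X)=1$. Then $X\ge I$, and (4) and the hypothesis give

$$
X=M(X\sigma\mathbf A^s)
\ \Longrightarrow\ M(\mathbf B^s)\ge I
\ \Longrightarrow\ M(\mathbf B)\ge I
\ \Longrightarrow\ M(X\sigma\mathbf A)\ge X.
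$$

By Lemma 2, $M_\sigma(\mathbf A)\ge X$.

(b) Take $X=M_\sigma(\mathbf A)$. We must show that $M_\sigma(\mathbf A^s)\le\lambda(X)^{s-1}X$. Both sides are homogeneous of degree $s$, so again we may assume $\lambda(X)=1$. Now (4) and the hypothesis give

$$
X=M(X\sigma\mathbf A)
\ \Longrightarrow\ M(\mathbf B)=I
\ \Longrightarrow\ M(\mathbf B^s)\le I
\ \Longrightarrow\ M(X\sigma\mathbf A^s)\le X.
$$

By Lemma 2, $M_\sigma(\mathbf A^s)\le X$. ∎

This completes the proof of Theorem 1, and hence of Theorem A.

## 4. Consequences

Nothing in this section is needed for the proof above.

**4.1. The weak and strong forms are equivalent.** Take $f(x)=x$, so that $M_\sigma=M$. Theorem 1(a) shows that, for every mean and each fixed $r\ge1$, the inequality $(\mathrm{AH}_r)$ is equivalent to

$$
M(\mathbf A)\ge I\ \Longrightarrow\ M(\mathbf A^r)\ge I.
$$

This implication is called the weaker formulation in [HSW1]. Likewise, $(\mathrm{CAH}_s)$ is equivalent to its special case $M(\mathbf A)=I$.

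**4.2. Power means.** Let $M(\mathbf A)=\sum_jw_jA_j$ be a weighted arithmetic mean. The scalar inequality $x^s\le1-s+sx$ gives

$$
M(\mathbf B^s)\le(1-s)I+sM(\mathbf B),
$$

so both hypotheses on $M$ in Theorem 1 hold. Taking $f(x)=x^\alpha$ with $0<\alpha\le1$ gives $(\mathrm{AH}_r)$ and $(\mathrm{CAH}_s)$ for the power means of [LP]. The derivation in [HSW1, Lemma 3.2 and Corollary 3.3] uses operator convexity and induction a second time at this point.

**4.3. The norm forms.** Define the adjoints by $M^*(\mathbf A)=M(\mathbf A^{-1})^{-1}$ and $X\sigma^*A=(X^{-1}\sigma A^{-1})^{-1}$. Inverting (2) gives $(M_\sigma)^*=(M^*)_{\sigma^*}$. The inequalities $(\mathrm{AH}_r)$ and $(\mathrm{CAH}_s)$ for $M^*$ are equivalent, respectively, to

$$
M(\mathbf A^r)\le\|M(\mathbf A)\|^{r-1}M(\mathbf A),\qquad
M(\mathbf A^s)\ge\|M(\mathbf A)\|^{s-1}M(\mathbf A).
$$

Hence each of these passes from $M$ to $M_\sigma$ when $\sigma^*$ is p.m.i.

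The informal summary in the introduction of [HSW1] has $\sigma$ in place of $\sigma^*$ here, but the adjoint is needed. Let $M$ be the two-variable geometric mean, which satisfies the first norm inequality by [AH], and let $\sigma$ be the arithmetic mean, which is p.m.i. Then $x(t)=M_\sigma(1,t)$ solves $4x^2=(x+1)(x+t)$. Thus $x(t)\to1/3$ as $t\to0$, and $x(t^2)\le x(t)^2$ fails for small $t$.

**4.4. The modified inequalities.** Lemma 2 also makes the proofs of [HSW1, Theorems 4.1 and 4.2] self-contained. Let $M$ and $\sigma$ be arbitrary, let $r=1/s\ge1$, and let $\sigma_s$ be the Kubo–Ando mean with function $f(x^s)$. By (3), $Z\sigma\mathbf A^s\le Z\sigma_s\mathbf A$ whenever $Z\ge I$. The same integral argument gives the reverse inequality when $Z\le I$.

Put $X=M_\sigma(\mathbf A^s)$ and $Y=M_{\sigma_s}(\mathbf A)$. If $X\ge I$, then $X\le M(X\sigma_s\mathbf A)$. If $Y\ge I$, then $M(Y\sigma\mathbf A^s)\le Y$. In either case Lemma 2 gives $X\le Y$. Symmetrically, $X\ge Y$ if $X\le I$ or $Y\le I$. Rescaling $\mathbf A$ so that each of $\lambda(X)$, $\|X\|$, $\lambda(Y)$, $\|Y\|$ in turn equals $1$ gives the two theorems:

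$$
\lambda(X)^{r-1}X\le Y\le\|X\|^{r-1}X,\qquad
\|Y\|^{s-1}Y\le X\le\lambda(Y)^{s-1}Y.
$$
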